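\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\title{Short proofs of the decomposition theorems for finite homogeneous spaces with multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scarabotti and Tolli decomposed three families of permutation representations with multiplicity, which generalize the Johnson scheme, the ultrametric space and the Hamming scheme. We give a short proof of each of their three theorems, with the same subspaces and the same explicit operators. After some general theory, we obtain the Gelfand-Tsetlin decomposition of $M^{a,b,c}$ from a generating function and a telescoping sum, without Laplacians and without the semistandard basis theorem. Then we decompose the composition action of a crested product by Schur's lemma, without determining the orbits of a stabilizer. Finally, we obtain the isometric isomorphism for a wreath product of permutation representations from the adjunction between tensor product and $\Hom$.\footnote{{\it AMS 2020 Math. Subj. Class.} Primary: 20C15. Secondary: 20C30, 20E22, 43A85.}
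\end{abstract}

\tableofcontents

\section{Introduction}

Let $X=G/K$ be a homogeneous space of a finite group $G$. When $L(X)$ is multiplicity free, it has only one decomposition into irreducible subspaces, and this decomposition diagonalizes every invariant operator. When there are multiplicities, only the isotypic components are canonical, and one needs a rule that splits them into orthogonal irreducible subspaces. This happens for the distributions of numbered balls in three urns, and for the states of a lamplighter walking on a finite homogeneous graph.

Scarabotti and Tolli \cite{ST} found such rules for three families of spaces. They are Theorems 3.12, 4.12 and 5.8 of that paper, in the numbering of its arXiv version. Since \cite{ST} does not designate one of them as the main theorem of the whole paper, we prove all three in full. No result of \cite{ST} is used in the proofs.

Four sections follow this introduction. Section \ref{general} contains a form of Frobenius reciprocity for semidirect products and the definition of the Gelfand-Tsetlin decomposition. For completeness it also proves the general theorem on this decomposition \cite[Theorem 2.28]{ST}, by the usual argument with central idempotents (compare \cite{VO}). The original proof of that theorem is already short, and we claim no gain there.

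Section \ref{symmetric} treats the permutation module $M^{a,b,c}$ of the symmetric group. The proof in \cite{ST} quotes the semistandard basis theorem and the spectral decomposition of a Laplacian. It then finds the matrix of the Laplacian through two counting identities, which involve two auxiliary families of operators, and solves the eigenvalue problem. We replace these steps by a product formula for a single vector. The underlying ideas come from the representation theory of $\mathfrak{gl}_n$: the projector of L\"owdin \cite{Lowdin} and of Asherova, Smirnov and Tolstoy \cite{AST}, and the use of products of minors as highest weight vectors \cite{Zhelobenko}. See \cite{Molev} for a survey. None of that theory is assumed.

Section \ref{crested} treats the crested products of Bailey and Cameron \cite{BC}; earlier results on composition actions are in \cite{BPRS,CST1}. The proof in \cite{ST} constructs an equivalence relation on suborbits, classifies the orbits of a point stabilizer, and compares their number with a sum of squared multiplicities through Wielandt's lemma. All this can be omitted, because the intertwining operators can be read off from generators of the group. The guiding idea, that a normal subgroup detects a system of imprimitivity, goes back to Clifford \cite{Clifford}. We know of no earlier simplification of this proof or of the preceding one.

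Section \ref{wreath} treats wreath products of permutation representations, for which there is also an exposition in \cite{CST2}. Zhu \cite[Theorem 4.1]{Zhu} computes the multiplicities for $F\wr S_n$ acting on $F^n$ by expanding a tensor power and applying Schur-Weyl duality. Scarabotti \cite{S} decomposes a wider class of actions by means of intertwining operators and Clifford theory. Our step by step comparison is with \cite{ST}, whose basis of intertwining operators we keep. There, the equivariance of the map, the construction of an inverse, the equivariance of the inverse and the isometry are separate calculations. Here they are all contained in one standard adjunction.

\medskip
\noindent{\bf Notation.} Groups and sets are finite, and representations are unitary and finite dimensional. The space $L(X)$ of complex functions on $X$ has the Dirac functions $\delta_x$ as an orthonormal basis. A group element and the operator representing it are often denoted by the same letter. Spaces of operators carry the Hilbert-Schmidt product $\langle A,B\rangle=\operatorname{tr}(B^*A)$, and a group acts on them by $A\mapsto gAg^{-1}$. We realize $\Ind_H^GW$ as the orthogonal sum $\bigoplus_{s\in S}sW$, where $G=\coprod_{s\in S}sH$ and $1\in S$. If $G$ acts on $X$, then $F\wr G=F^X\rtimes G$, where $(gf)(x)=f(g^{-1}x)$. Finally, $(u)_r=u(u+1)\cdots(u+r-1)$ and $(u)_0=1$.

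\section{General tools}\label{general}

\subsection{Frobenius reciprocity for a semidirect product}

Let $M$ be a representation of a semidirect product $B\rtimes G$. Let $I\leq G$ and write $G=\coprod_{s\in S}sI$. Let $V$ be a representation of $B\rtimes I$, and let $U$ be a representation of $I$, on which we let $B$ act trivially.

\begin{proposition}\label{reciprocity}
The map that sends $\Theta$ to the operator
\[
s(v\otimes u)\longmapsto |S|^{-1/2}\,s\,(\Theta u)v\qquad(s\in S,\ v\in V,\ u\in U)
\]
is a linear isometric isomorphism
\[
\Hom_I\bigl(U,\Hom_B(V,M)\bigr)\longrightarrow
\Hom_{B\rtimes G}\bigl(\Ind_{B\rtimes I}^{B\rtimes G}(V\otimes U),M\bigr).
\]
\end{proposition}

\begin{proof}
The formula $L(v\otimes u)=(\Theta u)v$ identifies the linear maps $\Theta:U\to\Hom(V,M)$ with the linear maps $L:V\otimes U\to M$. Both have squared norm $\sum_{v,u}\|L(v\otimes u)\|^2$, where $v$ and $u$ run over orthonormal bases. An element $h\in B\rtimes I$ commutes with $L$ if and only if
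\[
\Theta(hu)=h(\Theta u)h^{-1}\qquad\text{for all }u\in U.
\]
Imposed for all $h\in B$, this says that $\Theta$ takes its values in $\Hom_B(V,M)$. Imposed for all $h\in I$, it says that $\Theta$ is $I$-equivariant.

By the universal property of induction \cite[\S3.3]{Serre}, the rule $sw\mapsto sLw$ identifies the $(B\rtimes I)$-maps $L:V\otimes U\to M$ with the $(B\rtimes G)$-maps $\bigoplus_s s(V\otimes U)\to M$. Each of the $|S|$ summands contributes $\|L\|^2$ to the squared norm, which accounts for the factor $|S|^{-1/2}$.
\end{proof}

\subsection{The Gelfand-Tsetlin decomposition}

Let $K=H_1\leq\cdots\leq H_m=G$. Assume that each irreducible representation of $H_j$ having a nonzero $K$-fixed vector induces to $H_{j+1}$ without multiplicity. Fix an irreducible representation $(\rho,V)$ of $G$. A \emph{path} is a sequence $C=(\rho_1,\dots,\rho_m)$ of irreducible representations of $H_1,\dots,H_m$, each contained in the restriction of the next, with $\rho_1$ trivial and $\rho_m=\rho$.

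Successive restrictions along $C$ single out a line in $V$, and we choose a unit vector $v_C$ on it. Successive inductions along $C$, starting from $L(H_1/K)$, single out a copy $V_C$ of $\rho$ in $L(G/K)$. We regard $L(G/K)$ as the space of right $K$-invariant elements of $\CC[G]$, which only rescales its scalar product. For $v,w\in V$ put
\[
T_vw=\sqrt{\frac{\dim V}{|G/K|}}\;\sum_{g\in G}\langle w,\rho(g)v\rangle\,g .
\]

\begin{theorem}[{\cite[Theorem 2.28]{ST}}]
The $\rho$-isotypic component of $L(G/K)$ is the orthogonal sum of the spaces $V_C$, and $T_{v_C}$ maps $V$ into $V_C$.
\end{theorem}

\begin{proof}
Let $\varepsilon_j$ be the central idempotent of $\CC[H_j]$ belonging to $\rho_j$. These elements commute and are fixed by the antilinear involution $g^*=g^{-1}$. Put $\varepsilon_C=\varepsilon_m\cdots\varepsilon_1$. A left ideal $W$ of $\CC[H_j]$ induces to $\CC[H_{j+1}]W$, whose $\rho_{j+1}$-component is $\varepsilon_{j+1}\CC[H_{j+1}]W$. Hence $V_C=\CC[G]\varepsilon_C$.

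For distinct paths $\varepsilon_C\varepsilon_{C'}=0$, so the $V_C$ are orthogonal. The sum of $\varepsilon_m\cdots\varepsilon_1$ over all choices of $\rho_2,\dots,\rho_{m-1}$ is $\varepsilon_m\varepsilon_1$, and a choice that is not a path contributes zero. So the $V_C$ span the isotypic component $\CC[G]\varepsilon_m\varepsilon_1$. Finally, $(T_vw)\xi=T_{\rho(\xi^*)v}w$ for $\xi\in\CC[G]$, as one checks on group elements. Since $\rho(\varepsilon_C)v_C=v_C$, we get $T_{v_C}w=(T_{v_C}w)\varepsilon_C\in V_C$.
\end{proof}

The sum $\bigoplus_CV_C$ is the \emph{Gelfand-Tsetlin decomposition} of the isotypic component.

\section{An explicit decomposition on the symmetric group}\label{symmetric}

\subsection{The permutation module $M^{a,b,c}$}

Let $(a,b,c)$ be a composition of $n$, and let $\lambda=(\alpha,\beta,\gamma)$ be a partition of $n$, possibly with zero parts. The module $M^{a,b,c}$ consists of the functions on the ordered partitions $(A_1,A_2,A_3)$ of $\{1,\dots,n\}$ into sets of sizes $a,b,c$. Let $x_1,x_2,x_3$ be the standard basis of $\CC^3$. We identify $\delta_{(A_1,A_2,A_3)}$ with the tensor in $(\CC^3)^{\otimes n}$ having $x_i$ at the places in $A_i$.

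The operator $d_{i,j}$ moves one element from $A_j$ to $A_i$ and sums over the choices. It commutes with $S_n$ and obeys the Leibniz rule on tensor products. Put
\[
e=d_{1,2},\qquad d=d_{2,1}=e^*,\qquad d^{(r)}=d^r/r!,\qquad d^{(-1)}=0 .
\]
Thus $d^{(r)}$ moves an $r$-subset from $A_1$ to $A_2$ and sums over the choices. On $M^{i,j,c}$ the commutator $ed-de$ is the scalar $i-j$, and induction on $r$ gives
\begin{equation}\label{commutator}
e\,d^{(r)}=d^{(r)}e+(i-j-r+1)\,d^{(r-1)}\qquad\text{on }M^{i,j,c}.
\end{equation}

We quote two classical facts \cite[\S\S4, 16, 17]{James}, both of which already enter the formulation of the theorem. The symbol $\wedge$ denotes the alternating sum of tensor products.

\begin{itemize}
\item \emph{Specht modules.} The irreducible module $S^\lambda$ equals $M^\lambda\cap\ker d_{1,2}\cap\ker d_{2,3}$, and it is generated by the polytabloid
\[
f=(x_1\wedge x_2\wedge x_3)^{\otimes\gamma}\otimes(x_1\wedge x_2)^{\otimes(\beta-\gamma)}\otimes x_1^{\otimes(\alpha-\beta)} .
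\]
In particular $S^{i,j}=M^{i,j}\cap\ker e$ for $i\geq j$. Distinct partitions give inequivalent modules.

\item \emph{Pieri's rule.} We have $M^{a,b}\cong\bigoplus_{k=\max\{0,b-a\}}^{b}S^{a+k,b-k}$. The multiplicity of $S^\lambda$ in $\Ind_{S_{a+b}\times S_c}^{S_n}(S^{a+k,b-k}\otimes S^{(c)})$ is one if
\begin{equation}\label{interlace}
\alpha\geq a+k\geq\beta\geq b-k\geq\gamma,
\end{equation}
and zero otherwise.
\end{itemize}

For $\max\{0,b-a\}\leq k\leq b$ put
\[
N_k=d^{\,k}\bigl[M^{a+k,b-k,c}\cap\ker e\bigr].
\]
By \eqref{commutator}, $e^kd^{(k)}$ acts on the space in brackets as the nonzero scalar $(a-b+k+1)_k$, so $d^k$ is injective there. Neither $e$ nor $d$ changes $A_3$. Hence $N_k$ is obtained by taking, for each $A_3$, the copy of $S^{a+k,b-k}$ in the corresponding copy of $M^{a,b}$. In other words,
\[
N_k=\Ind_{S_{a+b}\times S_c}^{S_n}\bigl(S^{a+k,b-k}\otimes S^{(c)}\bigr),
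\]
and $M^{a,b,c}$ is the orthogonal sum of the $N_k$. By Pieri's rule, $N_k$ contains $S^\lambda$ if and only if $k_0\leq k\leq k_1$, where
\[
k_0=\max\{0,\,b-a,\,\beta-a,\,b-\beta\},\qquad k_1=\min\{b-\gamma,\,\alpha-a\},
\]
and then it contains it once. By definition, these copies of $S^\lambda$ form the Gelfand-Tsetlin decomposition for the chain $S_a\times S_b\times S_c\leq S_{a+b}\times S_c\leq S_n$.

\subsection{The intertwining operators}

For $k_0\leq l\leq k_1$, consider the operator $M^\lambda\to M^{a,b,c}$ sending $\delta_{(D_1,D_2,D_3)}$ to the sum of all $\delta_{(A_1,A_2,A_3)}$ such that
\begin{equation}\label{matrix}
\bigl(|D_i\cap A_j|\bigr)_{i,j}=
\begin{pmatrix}a&l&\alpha-a-l\\0&b-l&\beta-b+l\\0&0&\gamma\end{pmatrix}.
\end{equation}
Let $\mathcal J_l$ be its restriction to $S^\lambda$.

\begin{theorem}[{\cite[Theorem 3.12]{ST}}]
For $k_0\leq k\leq k_1$, the $S_n$-equivariant operator
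\[
R_k=\sum_{l=k}^{k_1}\binom lk\frac{(\beta-b+k+1)_{l-k}}{(a-b+2k+2)_{l-k}}\,\mathcal J_l
\]
embeds $S^\lambda$ in $N_k$. Consequently $\bigoplus_{k=k_0}^{k_1}R_kS^\lambda$ is the Gelfand-Tsetlin decomposition of the $S^\lambda$-isotypic component of $M^{a,b,c}$.
\end{theorem}

\begin{proof}
Since $f$ generates the irreducible module $S^\lambda$, it suffices to show that $R_kf$ is a nonzero vector of $N_k$. The substitution $x_1\mapsto x_1+sx_3$, $x_2\mapsto x_2+tx_3$ turns $f$ into
\begin{multline}\label{product}
\Phi=(x_1\wedge x_2\wedge x_3)^{\otimes\gamma}\otimes
(x_1\wedge x_2+t\,x_1\wedge x_3-s\,x_2\wedge x_3)^{\otimes(\beta-\gamma)}\\
\otimes(x_1+sx_3)^{\otimes(\alpha-\beta)} .
\end{multline}
Let $q_l$ be the coefficient of $s^{\alpha-a-l}t^{\beta-b+l}$ in $\Phi$. Then $q_{k_1+1}=0$, because either the exponent of $s$ is negative or that of $t$ exceeds $\beta-\gamma$. For $k_0\leq l\leq k_1$ we have $q_l\in M^{a+l,b-l,c}$ and
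\begin{equation}\label{two}
\mathcal J_lf=d^{(l)}q_l,\qquad e\,q_l=-(\beta-b+l+1)\,q_{l+1}.
\end{equation}
Indeed, substituting and taking the coefficient moves $\alpha-a-l$ elements of $D_1$ and $\beta-b+l$ elements of $D_2$ to the third set. Then $d^{(l)}$ moves $l$ further elements of $D_1$ to the second set. This produces each solution of \eqref{matrix} once, and gives the first identity. The second is a comparison of coefficients in $e\Phi=-s\,\partial_t\Phi$. This equation holds for each factor in \eqref{product}, hence for $\Phi$ by the Leibniz rule.

By the first identity in \eqref{two} and $d^{(k)}d^{(r)}=\binom{k+r}{k}d^{(k+r)}$, we have $R_kf=d^{(k)}p$, where
\[
p=\sum_{r=0}^{k_1-k}\kappa_r\,d^{(r)}q_{k+r}\in M^{a+k,b-k,c},\qquad
\kappa_r=\frac{(\beta-b+k+1)_r}{(a-b+2k+2)_r}.
\]
By \eqref{commutator} and the second identity in \eqref{two},
\[
ep=\sum_{r=0}^{k_1-k}\kappa_r\Bigl[(a-b+2k+r+1)\,d^{(r-1)}q_{k+r}-(\beta-b+k+r+1)\,d^{(r)}q_{k+r+1}\Bigr].
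\]
This telescopes to zero, since $\kappa_{r+1}(a-b+2k+r+2)=\kappa_r(\beta-b+k+r+1)$. Hence $R_kf\in N_k$.

Finally, the inequalities \eqref{interlace} allow us to form
\begin{multline*}
w=(x_1\wedge x_2\wedge x_3)^{\otimes\gamma}\otimes(x_1\wedge x_2)^{\otimes(b-k-\gamma)}\otimes(x_1\wedge x_3)^{\otimes(\beta-b+k)}\\
\otimes x_1^{\otimes(a+k-\beta)}\otimes x_3^{\otimes(\alpha-a-k)} .
\end{multline*}
Each factor is killed by $e$, so $w$ is orthogonal to the image of $d$. Pairing with \eqref{product} factor by factor gives $\langle\Phi,w\rangle=s^{\alpha-a-k}t^{\beta-b+k}\|w\|^2$. Therefore $\langle p,w\rangle=\langle q_k,w\rangle=\|w\|^2\neq0$. Since $d^{(k)}$ is injective on $M^{a+k,b-k,c}\cap\ker e$, it follows that $R_kf\neq0$.
\end{proof}

\begin{remark}
With $h=a-b+2k$, the identities \eqref{two} give
\[
p=\sum_{r\geq0}\frac{(-1)^r}{r!\,(h+2)_r}\,d^{\,r}e^rq_k .
\]
The operator applied to $q_k$ is the extremal projector of $\mathfrak{sl}_2$ \cite{Lowdin,AST}, which explains the coefficients in $R_k$. Also, the passage from the $\mathcal J_l$ to the $R_k$ is unitriangular. So the $\mathcal J_l$ form a basis of $\Hom_{S_n}(S^\lambda,M^{a,b,c})$. This is the case of the semistandard basis theorem that serves as an input in \cite{ST}.
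\end{remark}

\begin{example}
Take $\lambda=(n-1,1,0)$ and $(a,b,c)=(n-2,1,1)$. Then $eq_0=-q_1$, $eq_1=0$ and $edq_1=(n-1)q_1$. Thus $e$ kills $q_0+\frac1{n-1}dq_1$, and the operators are $R_0=\mathcal J_0+\frac1{n-1}\mathcal J_1$ and $R_1=\mathcal J_1$.
\end{example}

\section{Harmonic analysis on a crested product}\label{crested}

\subsection{The composition action}

Let $G$ and $F$ act transitively on $X$ and $Y$, preserving partitions $\mathcal P$ and $\mathcal Q$ respectively. Let $N$ be the kernel of the action of $F$ on $\mathcal Q$. As in \cite{ST}, assume that the blocks of $\mathcal Q$ are the orbits of $N$. Inside $F^X$, let $F^{\rm diag}$ be the group of constant functions, and let $N^{\mathcal P}$ be the group of $N$-valued functions constant on each block of $\mathcal P$. The \emph{crested product} is
\[
\Lambda=(N^{\mathcal P}\cdot F^{\rm diag})\rtimes G\leq F\wr G,
\]
and it acts on $X\times Y$ by $(f,g)(x,y)=(gx,f(gx)y)$.

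Fix a block $A_0\in\mathcal P$, with stabilizer $T\leq G$. Choose orthogonal decompositions
\[
L(X)=\bigoplus_{\omega\in\Omega}a_\omega V_\omega,\qquad
L(A_0)=\bigoplus_{\gamma\in\Gamma}c_\gamma U_\gamma,\qquad
L(Y)=\bigoplus_{\delta\in\Delta}b_\delta W_\delta
\]
into irreducible representations of $G$, $T$ and $F$, where distinct indices denote inequivalent representations. For each copy of $U_\gamma$, its $G$-translates span a copy of $\Ind_T^GU_\gamma$ in $L(X)$, and $L(X)=\bigoplus_\gamma c_\gamma\Ind_T^GU_\gamma$ orthogonally.

Let $\Delta_0$ be the set of those $\delta$ for which $N$ acts trivially on $W_\delta$. Since $N$ is normal, its fixed space in $W_\delta$ is $0$ or $W_\delta$. Hence $L(\mathcal Q)=L(Y)^N=\bigoplus_{\delta\in\Delta_0}b_\delta W_\delta$, so this is the set $\Delta_0$ of \cite{ST}.

\subsection{The irreducible components}

\begin{theorem}[{\cite[Theorem 4.12]{ST}}]
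There is an orthogonal decomposition
\begin{equation}\label{cresteddec}
\begin{split}
L(X\times Y)={}&\bigoplus_{\omega\in\Omega}\ \bigoplus_{\delta\in\Delta_0}a_\omega b_\delta\,(V_\omega\otimes W_\delta)\\
&\oplus\ \bigoplus_{\gamma\in\Gamma}\ \bigoplus_{\delta\in\Delta\setminus\Delta_0}c_\gamma b_\delta\,\bigl[(\Ind_T^GU_\gamma)\otimes W_\delta\bigr]
\end{split}
\end{equation}
into irreducible $\Lambda$-representations. Two summands are equivalent if and only if they have the same pair of indices.
\end{theorem}

\begin{proof}
As an orthogonal sum of vector spaces, \eqref{cresteddec} follows from the two decompositions of $L(X)$. For $A\in\mathcal P$ let $p_A$ be the orthogonal projection of $L(X)$ onto $L(A)$. The group $\Lambda$ is generated by $G$, by $F^{\rm diag}$, and by the functions equal to some $n\in N$ on one block $A$ and to $1$ elsewhere. On $L(X)\otimes L(Y)$ these generators act as
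\begin{equation}\label{generators}
g\otimes1\quad(g\in G),\qquad 1\otimes u\quad(u\in F),\qquad 1+p_A\otimes(n-1).
\end{equation}
Every summand of \eqref{cresteddec} is invariant: in the first line $n-1$ vanishes on $W_\delta$, and in the second line $p_A$ preserves $\Ind_T^GU_\gamma$.

We compute the $\Lambda$-maps between two summands $E\otimes W_\delta$ and $E'\otimes W_{\delta'}$. By Schur's lemma for $F$, there is no nonzero one unless $\delta=\delta'$. In that case identify the two copies of $W_\delta$. Again by Schur's lemma, the maps commuting with the first two kinds of generators are the $\theta\otimes1$ with $\theta\in\Hom_G(E,E')$. Such a map commutes with the third kind if and only if
\begin{equation}\label{condition}
(\theta p_A-p_A\theta)\otimes(n-1)|_{W_\delta}=0\qquad\text{for all }A\in\mathcal P,\ n\in N,
\end{equation}
where $\theta$ is extended by zero on $E^\perp$.

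If $\delta\in\Delta_0$, condition \eqref{condition} is empty, and the space of $\Lambda$-maps is $\Hom_G(V_\omega,V_{\omega'})$.

If $\delta\notin\Delta_0$, some $n-1$ is nonzero on $W_\delta$, so \eqref{condition} says that $\theta$ commutes with every $p_A$. Then $\theta$ restricts to a $T$-map from $p_{A_0}E=U_\gamma$ to $p_{A_0}E'=U_{\gamma'}$. Conversely, each such $T$-map extends uniquely to a $G$-map by $\theta(gv)=g\theta v$, and the extension commutes with every $p_A$. So the space of $\Lambda$-maps is $\Hom_T(U_\gamma,U_{\gamma'})$.

In both cases the space has dimension one if the indices agree, and dimension zero otherwise. This proves irreducibility and the statement on equivalence.
\end{proof}

\begin{example}
Suppose that $\mathcal P$ consists of singletons and $\mathcal Q=\{Y\}$. Then $N=F$ and $\Lambda=F\wr G$. The irreducible components are the $V_\omega\otimes\CC\mathbf 1_Y$, with multiplicity $a_\omega$, and the $L(X)\otimes W_\delta$ for nontrivial $W_\delta$, with multiplicity $b_\delta$.
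\end{example}

\section{Harmonic analysis on a wreath product of permutation representations}\label{wreath}

\subsection{The action and the representations}

Let $G$ act on $X$ and on $Z$, and let $F$ act on $Y$. Transitivity is not needed. The group $F\wr G$ acts on $Y^X\times Z$ by
\[
(f,g)(\varphi,z)=\bigl(x\mapsto f(x)\varphi(g^{-1}x),\ gz\bigr).
\]
Identify $\delta_{(\varphi,z)}$ with $\bigl(\bigotimes_x\delta_{\varphi(x)}\bigr)\otimes\delta_z$. Then
\[
M:=L(Y^X\times Z)=\Bigl(\bigotimes_{x\in X}L(Y)\Bigr)\otimes L(Z).
\]
The $x$-th copy of $F$ acts on the $x$-th factor, while $G$ permutes these factors and acts on $L(Z)$.

Fix a map $\sigma:x\mapsto(\sigma_x,V_{\sigma_x})$ from $X$ to a set $\widehat F$ of representatives of the irreducible representations of $F$. Let $I$ be its stabilizer in $G$, and write $G=\coprod_{s\in S}sI$. The group $F\wr I$ acts on $V=\bigotimes_xV_{\sigma_x}$ by
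\[
(f,g)\bigotimes_xv_x=\bigotimes_x\sigma_x(f(x))\,v_{g^{-1}x}.
\]
Let $U$ be a representation of $I$, inflated to $F\wr I$.

For each $\tau\in\widehat F$ choose an orthonormal basis $T_{\tau,1},\dots,T_{\tau,m_\tau}$ of $\Hom_F(V_\tau,L(Y))$. Following \cite{ST}, put
\[
J=\prod_{x\in X}\{1,\dots,m_{\sigma_x}\},\qquad T_j=\bigotimes_{x\in X}T_{\sigma_x,j(x)}\quad(j\in J).
\]
The group $I$ acts on $J$ by $(gj)(x)=j(g^{-1}x)$, and diagonally on $Z\times J$.

\subsection{The isometric isomorphism}

\begin{theorem}[{\cite[Theorem 5.8]{ST}}]\label{wreaththm}
The map that sends $\mathcal T$ to the operator
\begin{equation}\label{wreathmap}
s(v\otimes u)\longmapsto\frac1{\sqrt{|S|}}\;s\sum_{(z,j)\in Z\times J}(\mathcal Tu)(z,j)\;T_jv\otimes\delta_z
\end{equation}
is a linear isometric isomorphism
\[
\Hom_I\bigl(U,L(Z\times J)\bigr)\longrightarrow
\Hom_{F\wr G}\bigl(\Ind_{F\wr I}^{F\wr G}(V\otimes U),\,L(Y^X\times Z)\bigr).
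\]
\end{theorem}

The operator \eqref{wreathmap} is the one denoted by $\overset{\diamond}{\widehat{\mathcal T}}$ in \cite{ST}.

\begin{proof}
We have, isometrically,
\[
\Hom(V,M)=\Bigl(\bigotimes_{x\in X}\Hom(V_{\sigma_x},L(Y))\Bigr)\otimes L(Z).
\]
Averaging over $F^X$ amounts to averaging over $F$ in each of the factors indexed by $X$. So the operators $T_j\otimes\delta_z$ form an orthonormal basis of $\Hom_{F^X}(V,M)$. An element $g\in I$ permutes these factors and fixes $\sigma$, so it sends $T_j\otimes\delta_z$ to $T_{gj}\otimes\delta_{gz}$. Hence $\delta_{(z,j)}\mapsto T_j\otimes\delta_z$ is an isometric isomorphism of $I$-representations from $L(Z\times J)$ onto $\Hom_{F^X}(V,M)$. With this identification, the map of Proposition \ref{reciprocity} for $B=F^X$ is \eqref{wreathmap}.
\end{proof}

To read the theorem as a decomposition rule, recall the classical description of the dual of $F\wr G$ \cite[Chapter 4]{JK}, which was not used above. As $\sigma$ runs over representatives of the $G$-orbits on $\widehat F^X$ and $U$ over the irreducible representations of $I$, the representations $\Ind_{F\wr I}^{F\wr G}(V\otimes U)$ are irreducible, pairwise inequivalent, and exhaust the dual.

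\begin{corollary}
Let $U$ be irreducible. Then $\Ind_{F\wr I}^{F\wr G}(V\otimes U)$ occurs in $L(Y^X\times Z)$ as many times as $U$ occurs in $L(Z\times J)$. As $\mathcal T$ runs over an orthonormal basis of $\Hom_I(U,L(Z\times J))$, the images of the operators \eqref{wreathmap} form an orthogonal decomposition of the isotypic component.
\end{corollary}

\begin{proof}
The first statement follows by taking dimensions in Theorem \ref{wreaththm}. If $A$ and $A'$ are two distinct operators among those in the second statement, then $A^*A'$ is a scalar by Schur's lemma and has trace zero. So their images are orthogonal.
\end{proof}

\begin{remark}
The proof also applies when $Y^X\times Z$ is replaced by $\coprod_{z\in Z}\prod_{x\in X}Y_{z,x}$, where the $Y_{z,x}$ are $F$-sets with $Y_{gz,gx}=Y_{z,x}$. The spaces in \cite{S} have this form. Choose the bases $T_{\tau,i}$ once for each $F$-set that occurs, and factor the space of operators separately for each $z$. Then $Z\times J$ is replaced by the set of pairs $(z,j)$ such that $1\leq j(x)\leq\dim\Hom_F(V_{\sigma_x},L(Y_{z,x}))$ for all $x$.
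\end{remark}

\begin{thebibliography}{99}

\bibitem{AST} R.M. Asherova, Yu.F. Smirnov and V.N. Tolstoy, Projection operators for simple Lie groups, {\it Theoret. and Math. Phys.} {\bf 8} (1971), 813--825.

\bibitem{BC} R.A. Bailey and P.J. Cameron, Crested products of association schemes, {\it J. London Math. Soc.} (2) {\bf 72} (2005), 1--24.

\bibitem{BPRS} R.A. Bailey, C.E. Praeger, C.A. Rowley and T.P. Speed, Generalized wreath products of permutation groups, {\it Proc. London Math. Soc.} (3) {\bf 47} (1983), 69--82.

\bibitem{CST1} T. Ceccherini-Silberstein, F. Scarabotti and F. Tolli, Trees, wreath products and finite Gelfand pairs, {\it Adv. Math.} {\bf 206} (2006), 503--537.

\bibitem{CST2} T. Ceccherini-Silberstein, F. Scarabotti and F. Tolli, {\it Representation Theory and Harmonic Analysis of Wreath Products of Finite Groups}, London Math. Soc. Lecture Note Ser. 410, Cambridge University Press, 2014.

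\bibitem{Clifford} A.H. Clifford, Representations induced in an invariant subgroup, {\it Ann. of Math.} (2) {\bf 38} (1937), 533--550.

\bibitem{James} G.D. James, {\it The Representation Theory of the Symmetric Groups}, Lecture Notes in Math. 682, Springer, 1978.

\bibitem{JK} G.D. James and A. Kerber, {\it The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.

\bibitem{Lowdin} P.-O. L\"owdin, Angular momentum wavefunctions constructed by projector operators, {\it Rev. Modern Phys.} {\bf 36} (1964), 966--976.

\bibitem{Molev} A.I. Molev, Gelfand-Tsetlin bases for classical Lie algebras, arXiv:math/0211289.

\bibitem{S} F. Scarabotti, Permutation representations of wreath products of finite groups, arXiv:2611.40046.

\bibitem{ST} F. Scarabotti and F. Tolli, Harmonic analysis on a finite homogeneous space, arXiv:math/0701533.

\bibitem{Serre} J.-P. Serre, {\it Linear Representations of Finite Groups}, Graduate Texts in Math. 42, Springer, 1977.

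\bibitem{VO} A.M. Vershik and A.Yu. Okounkov, A new approach to the representation theory of the symmetric groups.~2, arXiv:math/0503040.

\bibitem{Zhelobenko} D.P. Zhelobenko, The classical groups. Spectral analysis of their finite-dimensional representations, {\it Russian Math. Surveys} {\bf 17} (1962), 1--94.

\bibitem{Zhu} H. Zhu, Random walks on wreath products and spectral gaps for coloured interchange processes, arXiv:2608.20613.

\end{thebibliography}

\end{document}
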